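\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}

\title{On the sensitivity of optimal transport to contamination:\\ sharp bounds for arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far optimal transport ranks and quantiles can move when a fraction $\eps$ of the target measure is replaced by arbitrary mass. For the standard Gaussian reference measure, the retained observations whose rank moves by more than $\delta$ in Euclidean norm have mass at most $9\eps/\delta$. This holds for every target measure and in every dimension. It extends to Hilbert spaces, and to every log-concave reference measure whose support has diameter one in a given norm. In particular, replacing $m$ out of $n$ observations displaces the semi-discrete ranks of the others by at most $9m\log(en/m)$ in total. As dimension-free bounds, both are optimal up to the constant. For quantiles, we take a reference measure with a positive Lipschitz density on a convex body and arbitrary targets in the unit ball. The optimal transport map then changes by $O(\eps\sqrt{\log(1/\eps)})$ in $L^1$ and by $O(\sqrt\eps)$ in $L^2$, and both rates are attained in every dimension $d\ge2$.

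\medskip
\noindent\emph{Keywords:} Maximum bias, multivariate ranks, optimal transport, robustness, weak-type inequality.
\end{abstract}

\section{Introduction}

Optimal transport (OT) provides multivariate quantiles and ranks that retain the distribution-freeness of their univariate counterparts; see Chernozhukov et al.\ (2017), Hallin et al.\ (2021), Ghosal and Sen (2022) and Deb and Sen (2023). On the real line, ranks have a second virtue. Replacing a fraction $\eps$ of the mass changes a distribution function by at most $\eps$, whatever the distribution and whatever the new mass. This is why rank methods resist outliers, and one would like to know whether anything of the kind survives in $\R^d$.

Ronchetti (2023) called for a quantitative study of the robustness of OT, and two answers have since been given. Paindaveine and Passeggeri (2024) proved that the breakdown point of the semi-discrete quantile at $u$ is the Tukey halfspace depth of $u$, rounded up to an attainable mass. Avella-Medina and Gonz\'alez-Sanz (2024) treated discrete and continuous problems, and Gonz\'alez-Sanz and Avella Medina (2026) general costs. These results say when the bias is finite, but not how large it is. Gonz\'alez-Sanz et al.\ (2026) computed the influence function, for smooth densities that are bounded away from zero on bounded convex domains.

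Both answers are worrying when $d$ is large. The influence function has a pole of order $d-1$. Under the standard Gaussian reference measure, the depth of $u$ is at most $e^{-\|u\|^2/2}$, and a typical $u$ has norm close to $\sqrt d$. Thus, unless the sample size is exponential in $d$, a typical quantile can be broken by one outlier.

We show that OT is nevertheless robust, in a sense that depends neither on the target nor on the dimension: \emph{no single contamination can move many ranks}. Our first theorem says that the rank function is Lipschitz from total variation to weak $L^1$, with a universal constant. Our second theorem gives the exact order of the maximum integrated bias of the quantile function over all bounded targets.

The closest earlier result on ranks is the generalized Talagrand inequality of Kolesnikov (2004). For a strongly log-concave reference measure, it bounds the squared $L^2$ distance between two rank functions by the relative entropy of the targets. Under contamination it gives a tail bound of order $\eps/\delta^2$ and a mean displacement of order $\sqrt\eps$. We obtain the sharp orders $\eps/\delta$ and $\eps\log(1/\eps)$, and we also cover uniform reference measures.

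For quantiles, the relevant literature is that on quantitative stability (Delalande and M\'erigot, 2023). The sharp $L^2$ estimates for bounded targets are now known to be $W_1^{1/4}$ (M\'erigot, 2026) and, for suitable log-concave reference measures, $W_2^{1/3}$ (OpenAI, 2026; Letrouit and Manole, 2026). Under contamination, these yield at best $\eps^{1/4}$. Bansil and Kitagawa (2022) obtained Lipschitz bounds in the weights of a discrete target, with constants that grow with the number of atoms.

\subsection{OT quantiles and ranks}

Fix an absolutely continuous probability measure $\mu$ on $\R^d$, the \emph{reference measure}, and denote its support by $\cS$. For every probability measure $\nu$ on $\R^d$, there is a $\mu$-a.e.\ unique gradient of a convex function, $Q_\nu$, that pushes $\mu$ forward to $\nu$ (Brenier, 1991; McCann, 1995). This is the \emph{quantile function} of the \emph{target} $\nu$. If $\nu$ is absolutely continuous, $Q_\nu$ has an a.e.\ inverse $R_\nu$, the \emph{rank function}. In general, when $U$ has law $\mu$, we regard $U$ as a randomized rank of the observation $Q_\nu(U)$.

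In the semi-discrete case, $\nu=\sum_{i=1}^n\lambda_i\delta_{x_i}$ with distinct atoms. Then $Q_\nu$ is the gradient of $u\mapsto\max_i\{\langle u,x_i\rangle-a_i\}$ for suitable intercepts $a_i$ (Aurenhammer, Hoffmann and Aronov, 1998). The set where the $i$th term is maximal is the \emph{power cell} of $x_i$. We take its centroid
$$
r_i=\E[U\mid Q_\nu(U)=x_i]
$$
as the rank of $x_i$.

\subsection{Contamination}

Let $\eps\in(0,1)$. We compare two targets of the form
\begin{equation}\label{model}
\nu=(1-\eps)\nu_*+\eps\eta,\qquad \tilde\nu=(1-\eps)\nu_*+\eps\tilde\eta,
\end{equation}
where $\nu_*,\eta,\tilde\eta$ are arbitrary probability measures. So $\nu_*$ is retained and $\eta$ is replaced by $\tilde\eta$. This contains Huber's gross-error model and the replacement model of Paindaveine and Passeggeri (2024). It also contains every pair at total variation distance $\TV(\nu,\tilde\nu)=\eps$, by taking $(1-\eps)\nu_*=\nu\wedge\tilde\nu$.

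\subsection{Outline and notation}

Section~\ref{secMain} states the results. The bounds for ranks and for quantiles are proved in Sections~\ref{secRanks} and~\ref{secQuant}, and their sharpness in Section~\ref{secSharp}. Section~\ref{secFinal} discusses limitations and open questions, and an appendix collects two standard facts. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum norm, and $\mathcal H^k$ for $k$-dimensional Hausdorff measure. The \emph{unit ball} is the closed Euclidean one. The halfspace depth $H\!D(u,\mu)$ is the infimum of the $\mu$-measures of the closed halfspaces containing $u$.

\section{Main results}\label{secMain}

The first result compares the two ranks that a retained observation receives under $\nu$ and under $\tilde\nu$.

\begin{thm}\label{thmRanks}
Let $\mu$ have density $e^{-V}$, with $V:\R^d\to\R\cup\{+\infty\}$ convex, and let $\nu,\tilde\nu$ be as in \eqref{model}. There exist random vectors $U,\tilde U$, each with law $\mu$, and an event $G$ of probability $1-\eps$, with the following properties. On $G$ we have $Q_\nu(U)=Q_{\tilde\nu}(\tilde U)$, and the conditional law of this common value given $G$ is $\nu_*$. Moreover, for every $\delta>0$:
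\begin{enumerate}
\item[(i)] if $N$ is a norm and $F$ is a Borel set of $N$-diameter at most $D\in(0,\infty)$, then
$$
\PP[G,\ N(U-\tilde U)>\delta]\le \frac{4D\eps}{\delta}+4\mu(F^c);
$$
\item[(ii)] if $N$ is a Hilbertian norm such that $V-N^2/2$ is convex, then
$$
\PP[G,\ N(U-\tilde U)>\delta]\le\frac{9\eps}{\delta}
\qquad\text{and}\qquad
\E[N(U-\tilde U)^2\,\mathbf 1_G]\le 8\eps .
$$
\end{enumerate}
\end{thm}

The second-moment bound in (ii) is essentially Kolesnikov's. The tail bounds are the new content.

Call the pair $(\mu,N)$ \emph{standard} if it is as in (ii), or if $\mu$ is log-concave and $\cS$ has $N$-diameter at most one. The main examples are the standard Gaussian measure with $N=\|\cdot\|$, the uniform measure on $[0,1]^d$ with $N=\|\cdot\|_\infty$, and the uniform measure on the unit ball with $N=\|\cdot\|/2$. For a standard pair and \emph{any} two absolutely continuous targets, the theorem gives
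\begin{equation}\label{weak}
(\nu\wedge\tilde\nu)\big(\{x: N(R_\nu(x)-R_{\tilde\nu}(x))>\delta\}\big)\le \frac{9\,\TV(\nu,\tilde\nu)}{\delta}\cdot
\end{equation}
In the Gaussian case the ranks have norm about $\sqrt d$, yet $99\%$ of the mass either is replaced or has its rank moved by at most $900\eps$.

For a standard pair, the tail probability in Theorem~\ref{thmRanks} is at most $1$ for $\delta\le\eps$, at most $9\eps/\delta$ for $\eps<\delta\le1$, and at most $8\eps/\delta^2$ for $\delta>1$. Integrating in $\delta$ yields
\begin{equation}\label{mean}
\E[N(U-\tilde U)\mathbf 1_G]\le 9\eps\log(e/\eps).
\end{equation}
This has the following finite-sample form.

\begin{co}\label{coSemi}
Let $(\mu,N)$ be standard, let $\nu=\sum_{i=1}^n\lambda_i\delta_{x_i}$, and let $I\subset\{1,\dots,n\}$ have mass $\eps=\sum_{i\in I}\lambda_i\in(0,1)$. Let $\tilde\nu$ be any probability measure with $\tilde\nu(\{x_i\})=\lambda_i$ for $i\notin I$. Denote by $r_i$ and $\tilde r_i$ the ranks of $x_i$ under $\nu$ and $\tilde\nu$. Then
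$$
\sum_{i\notin I}\lambda_i\,N(r_i-\tilde r_i)\le9\eps\log(e/\eps).
$$
In particular, if $m$ out of $n$ distinct observations are replaced by arbitrary new points, then
$\sum_{i\notin I}N(r_i-\tilde r_i)\le 9m\log(en/m)$.
\end{co}

\begin{proof}[Proof of Corollary~\ref{coSemi}]
Take $(1-\eps)\nu_*=\sum_{i\notin I}\lambda_i\delta_{x_i}$. For $i\notin I$, the event $G_i=G\cap\{Q_\nu(U)=x_i\}$ has probability $\lambda_i$. It is contained in $\{Q_\nu(U)=x_i\}$ and in $\{Q_{\tilde\nu}(\tilde U)=x_i\}$, which have the same probability. Hence $\lambda_i(r_i-\tilde r_i)=\E[(U-\tilde U)\mathbf 1_{G_i}]$, and \eqref{mean} applies.
\end{proof}

For example, consider a rank statistic $n^{-1}\sum_ib_iJ(r_i)$, where $|b_i|\le1$, $|J|\le1$, and $J$ is $1$-Lipschitz for $N$. Replacing $m$ observations changes it by at most $11(m/n)\log(en/m)$, for every data set and in every dimension. The logarithm cannot be removed from the corollary.

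\begin{prop}\label{propSharpRanks}
Let $d\ge2$, and let $\mu$ be the standard Gaussian measure or the uniform measure on $[0,1]^d$. There is a sample of size $n=2^d$ in which the replacement of one observation gives
$$
\sum_{i\notin I}\|r_i-\tilde r_i\|_\infty\ge\frac{\log_2n-1}{12}\cdot
$$
\end{prop}

It follows that $9\eps/\delta$ cannot be replaced, uniformly in $d$, by $\omega(\eps/\delta)$ with $\omega(t)=o(t)$ as $t\to0$. Indeed, this would turn \eqref{mean} into $o(\eps\log(1/\eps))$.

It also matters that the reference measure is continuous. Suppose ranks are instead defined by optimal assignment to a grid $u_1,\dots,u_n$, labelled by increasing first coordinate, and let the data lie on the first axis. Replacing the smallest observation by a new largest one displaces the other ranks by $\sum_{i\ge2}\|u_i-u_{i-1}\|$ in total. This is of order $n$ for a grid drawn at random from $[0,1]^2$. In this respect, semi-discrete ranks are far more robust than fully discrete ones.

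Since the constants do not involve $d$, Theorem~\ref{thmRanks} has consequences for high-dimensional quantiles. It also applies in Hilbert spaces, a setting raised by Paindaveine and Passeggeri (2024).

\begin{co}\label{coHilbert}
Let $\nu,\tilde\nu$ be as in \eqref{model}.
\begin{enumerate}
\item[(i)] If $\mu$ is standard Gaussian on $\R^d$ and $Q_\nu$ is $L$-Lipschitz, then, for all $\delta>0$,
$$
\mu(\|Q_{\tilde\nu}-Q_\nu\|>L\delta)\le\eps+9\eps/\delta .
$$
\item[(ii)] Let $\mu$ be a centered nondegenerate Gaussian measure on a separable Hilbert space, and let $N$ be its Cameron--Martin norm. If $\nu,\tilde\nu$ have finite second moments, then there are $U,\tilde U,G$ as in Theorem~\ref{thmRanks} that satisfy both bounds in part (ii) of that theorem.
\end{enumerate}
\end{co}

\begin{proof}[Proof of Corollary~\ref{coHilbert}]
(i) On $G$, we have $Q_{\tilde\nu}(\tilde U)-Q_\nu(\tilde U)=Q_\nu(U)-Q_\nu(\tilde U)$.

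(ii) The optimal coupling of $\mu$ with a target having a finite second moment is unique and is induced by a map (Ambrosio, Gigli and Savar\'e, 2008, Theorem~6.2.10). This defines $Q_\nu$. Project all measures onto the first $k$ eigenvectors of the covariance of $\mu$. Theorem~\ref{thmRanks}(ii) applies to the projections, with the norm $N$, and provides $U_k,\tilde U_k,G_k$. Let $X_k,\tilde X_k$ be the corresponding quantiles.

The laws of $(U_k,X_k,\tilde U_k,\tilde X_k,\mathbf 1_{G_k})$ are tight because their marginals converge. Let $(U,X,\tilde U,\tilde X,\mathbf 1_G)$ be a limit in law along a subsequence. Projections do not increase $W_2$, so $\E\|U-X\|^2\le W_2^2(\mu,\nu)$ and hence $X=Q_\nu(U)$. Likewise $\tilde X=Q_{\tilde\nu}(\tilde U)$. The properties of $G$ pass to the limit, and so do the two bounds because $N$ is lower semicontinuous.
\end{proof}

Part (i) applies with $L=1$ whenever $\nu$ has a log-concave density with respect to $\mu$ (Caffarelli, 2000). In part (ii), if the dimension is infinite, then $N(U)=\infty$ and $H\!D(U,\mu)=0$ almost surely. Depth then gives no protection at all, and yet the ranks of the retained observations move only by Cameron--Martin vectors of typical size $O(\eps)$.

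We turn to quantile functions with no regularity, which includes all semi-discrete ones. By scaling, a bounded target may be assumed to live in the unit ball. The contamination remains unrestricted.

\begin{thm}\label{thmQuant}
Let $\cS$ be a convex body on which $\mu$ has a positive Lipschitz density. There is a constant $C$, depending only on $\mu$, such that the following holds. Let $\nu$ be supported in the unit ball, let $\TV(\nu,\tilde\nu)\le\eps<1$, and put $A=\{u:\|Q_{\tilde\nu}(u)\|\le1\}$, so that $\mu(A^c)\le\eps$. Then:
\begin{enumerate}
\item[(i)]
$\displaystyle\int_A\|Q_\nu-Q_{\tilde\nu}\|\,d\mu\le C\eps\sqrt{\log(e/\eps)}$ \ and \ $\displaystyle\int_A\|Q_\nu-Q_{\tilde\nu}\|^2\,d\mu\le C\eps$;
\item[(ii)] for every $b\in(0,1)$,
$$
\int_{\{H\!D(\cdot,\mu)\ge\eps+b\}}\|Q_\nu-Q_{\tilde\nu}\|\,d\mu\le C\eps\Big(\sqrt{\log(e/\eps)}+\frac1b\Big).
$$
\end{enumerate}
\end{thm}

If $\tilde\nu$ is also supported in the unit ball, then (i) is a stability estimate on all of $\cS$. Part (ii) concerns the type of integral through which Paindaveine and Passeggeri (2024) define breakdown. They show that it stays finite near points of depth larger than $\eps$. Part (ii) shows that it is almost linear in $\eps$, whatever the number and the position of the atoms.

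The $L^2$ rate in (i) is attained by changing the weights of two antipodal atoms. The $L^1$ rate is attained too, although for $d=1$ the $L^1$ distance is $W_1(\nu,\tilde\nu)\le2\eps$.

\begin{prop}\label{propSharpQuant}
Let $\mu$ be uniform on $[0,1]^d$, with $d\ge2$. There is a universal $c>0$ such that, for all small $\eps$, there exist finitely supported $\nu,\tilde\nu$ in the unit ball with
$$
\TV(\nu,\tilde\nu)\le\eps\qquad\text{and}\qquad\int\|Q_\nu-Q_{\tilde\nu}\|\,d\mu\ge c\,\eps\sqrt{\log(1/\eps)} .
$$
\end{prop}

\section{Proof of the bounds for ranks}\label{secRanks}

The idea is to amplify the displacement of the ranks by a large factor $s$. We show that the amplified ranks still have law $\mu$, up to a contamination of size about $s\eps$. Thus most of them cannot have moved by much more than $1/s$.

The proof uses a contact set, as in the Alexandrov--Bakelman--Pucci method (Gilbarg and Trudinger, 2001, Section~9.1). Envelopes of extrapolated potentials appear in pluripotential theory (Darvas, Di Nezza and Lu, 2021), and an obstacle problem underlies the dimension-free weak-type bound for Riesz transforms of Ouyang, Spector and Stockdale (2026). We use no result from these two papers.

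\begin{prop}\label{propExtra}
Let $K$ be a bounded open convex set and let $B$ be an open ball. Let $\mu$ have density $e^{-V}$ on $K$, where $V$ is Lipschitz and $V-q/2$ is convex for a nonnegative quadratic form $q$ (possibly zero). Let $\nu_0,\nu_1$ have positive Lipschitz densities $f_0,f_1$ on $\bar B$, with $f_0\ge(1-\eps)f_1$. Write $R_i=R_{\nu_i}$ and $v=R_1-R_0$. Then, for all $s>0$ and all Borel sets $F$,
\begin{equation}\label{extra}
(1-\eps)^s\mu(F)\le\int_{\{R_1+sv\in F\}}e^{-s(s+1)q(v)/2}\,d\nu_1 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{propExtra}]
By Lemma~\ref{lemReg}, $R_i=\nabla\varphi_i$ is a bijection from $B$ onto $K$, the function $\varphi_i\in C^2(B)$ has a positive definite Hessian, and $f_i=e^{-V(R_i)}\det\nabla^2\varphi_i$. Since $\varphi_i$ is Lipschitz, it extends continuously to $\bar B$. Put
$$
w=(1+s)\varphi_1-s\varphi_0,\qquad \lambda=1/(1+s).
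$$
Then $\nabla w=R_1+sv$ and $\varphi_1=(1-\lambda)\varphi_0+\lambda w$. The function $w$ need not be convex. Let
$$
\Gamma=\{x\in B:\ \nabla w(x)\in K,\ \nabla^2w(x)\succeq0\}.
$$

We first show that $\nabla w(\Gamma)=K$. Fix $u\in K$ and let $x$ minimize $w-\langle u,\cdot\rangle$ over $\bar B$. Choose points $x_k\in B$ with $x_k\to x$ and $R_0(x_k)\to u_0\in\bar K$. By convexity, $x$ minimizes $\varphi_0-\langle u_0,\cdot\rangle$ over $\bar B$. Therefore $x$ also minimizes $\varphi_1-\langle u_1,\cdot\rangle$, where $u_1=(1-\lambda)u_0+\lambda u\in K$. This convex function has the nondegenerate critical point $R_1^{-1}(u_1)\in B$, which is its only minimizer. Hence $x\in B$. So $x$ is an interior minimizer of $w-\langle u,\cdot\rangle$, which gives $\nabla w(x)=u$ and $x\in\Gamma$.

On $\Gamma$, put $g=e^{-V(\nabla w)}\det\nabla^2w$. The area formula now yields
\begin{equation}\label{area}
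\mu(F)\le\int_{\Gamma\cap\{\nabla w\in F\}}g\,dx .
\end{equation}
The determinant is log-concave on nonnegative matrices, so that, on $\Gamma$,
$$
\det\nabla^2\varphi_1\ge(\det\nabla^2\varphi_0)^{1-\lambda}(\det\nabla^2w)^\lambda .
$$
Since $\nabla w-R_0=(1+s)v$ and $\lambda(1-\lambda)(1+s)^2=s$, the convexity of $V-q/2$ gives
$$
V(R_1)\le(1-\lambda)V(R_0)+\lambda V(\nabla w)-\tfrac s2\,q(v).
$$
Together these show that $f_1\ge f_0^{1-\lambda}g^\lambda e^{sq(v)/2}$. Raising to the power $1+s$, we get
$$
g\le f_1\,(f_1/f_0)^s\,e^{-s(s+1)q(v)/2}\le(1-\eps)^{-s}f_1\,e^{-s(s+1)q(v)/2}.
$$
Inserting this in \eqref{area} proves \eqref{extra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRanks}]
\emph{Step 1: tail bounds in the setting of Proposition~\ref{propExtra}.} Put $\theta=-\log(1-\eps)$. Then $1-(1-\eps)^s\le s\theta$ and $(1-\eps)\theta\le\eps$.

Let $F,N,D$ be as in (i), and take $q=0$ and $s=D/\delta$. If both $R_1$ and $R_1+sv$ lie in $F$, then $N(v)\le\delta$. Since $R_1$ pushes $\nu_1$ forward to $\mu$, \eqref{extra} gives
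\begin{equation}\label{a}
\nu_1(N(v)>\delta)\le\mu(F^c)+1-(1-\eps)^s\mu(F)\le\frac{D\theta}{\delta}+2\mu(F^c).
\end{equation}
In case (ii), take $q=N^2$ and $F=\R^d$. Then \eqref{extra} gives
$$
\int\big(1-e^{-s(s+1)N(v)^2/2}\big)\,d\nu_1\le s\theta\qquad\text{for all }s>0 .
$$
First choose $s=3/(2\delta)$ and note that $1-e^{-9/8}>2/3$. Next divide by $s$, let $s\to0$ and use Fatou's lemma. We obtain
\begin{equation}\label{b}
\nu_1(N(v)>\delta)\le\frac{9\theta}{4\delta},\qquad\int N(v)^2\,d\nu_1\le2\theta .
\end{equation}

\emph{Step 2: regular measures.} Suppose that $\mu$ is as in Proposition~\ref{propExtra} and that $\nu_*,\eta,\tilde\eta$ have positive Lipschitz densities on $\bar B$. Let $G$ have probability $1-\eps$. On $G$, let $X=\tilde X$ have law $\nu_*$. On $G^c$, let $X$ and $\tilde X$ have laws $\eta$ and $\tilde\eta$. Put $U=R_\nu(X)$ and $\tilde U=R_{\tilde\nu}(\tilde X)$, which both have law $\mu$. On $G$,
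$$
U-\tilde U=(R_{\nu_*}-R_{\tilde\nu})(X)-(R_{\nu_*}-R_\nu)(X).
$$
Apply \eqref{a} and \eqref{b}, with $\delta/2$ in place of $\delta$, to $(\nu_0,\nu_1)=(\nu,\nu_*)$ and to $(\nu_0,\nu_1)=(\tilde\nu,\nu_*)$. Multiplying by $\PP[G]=1-\eps$ gives all three bounds of the theorem.

\emph{Step 3: general measures.} Let $K_k$ be bounded open convex sets that increase to the interior of $\cS$ and have their closures in it. Then $V$ is Lipschitz on $K_k$, and $\mu_k=\mu(\cdot\mid K_k)$ converges to $\mu$ in total variation. Approximate $\nu_*,\eta,\tilde\eta$ weakly by measures with positive Lipschitz densities on a common closed ball. It suffices to convolve with a narrow Gaussian and condition on a large ball.

Step 2 provides tuples $(U_k,X_k,\tilde U_k,\tilde X_k,\mathbf 1_{G_k})$. Their laws are tight because their marginals converge. Let $(U,X,\tilde U,\tilde X,\mathbf 1_G)$ be a limit in law along a subsequence. By Lemma~\ref{lemLim}, $X=Q_\nu(U)$ and $\tilde X=Q_{\tilde\nu}(\tilde U)$ almost surely. Also $\PP[G]=1-\eps$, we have $X=\tilde X$ on $G$, and the law of $X$ given $G$ is $\nu_*$. Finally, the three bounds concern expectations of nonnegative lower semicontinuous functions of the tuple, so they pass to the limit.
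\end{proof}

\section{Proof of the bounds for quantiles}\label{secQuant}

In this section, $\rho$ is the density of $\mu$, and $C$ denotes constants that depend only on $\mu$. We may translate $\cS$ so that the origin is an interior point. The main step is the case of two ordered semi-discrete potentials. It uses the weighted graph of adjacent power cells (Kitagawa, M\'erigot and Thibert, 2019), together with the truncated test functions that are classical for equations with measure data (Boccardo and Gallou\"et, 1989).

\begin{prop}\label{propOrdered}
Let $x_1,\dots,x_n$ be distinct points of the unit ball, and let $a\in\R^n$ and $\xi\in[0,\infty)^n$. For $s\in[0,1]$, put
$$
\psi_s(u)=\max_i\{\langle u,x_i\rangle-a_i-s\xi_i\},\qquad Q_s=\nabla\psi_s,\qquad\nu_s=(Q_s)_\#\mu .
$$
Assume that $\nu_0$ and $\nu_1$ charge every $x_i$, that $\TV(\nu_0,\nu_1)\le\eps<1$, and that $\nu_0(\{x_i:\xi_i=0\})\ge1/4$. Then
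$$
\int\|Q_1-Q_0\|\,d\mu\le C\eps\sqrt{\log(e/\eps)},\qquad\int\|Q_1-Q_0\|^2\,d\mu\le C\eps .
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{propOrdered}]
All cells meet $\cS$ at $s=0$ and at $s=1$, so the intercepts differ from one another by at most $C$ at both times. Since some $\xi_i$ vanishes, $\max_i\xi_i\le C$.

Let $g_s(u)=\xi_i$ when $Q_s(u)=x_i$. Then $g_s=-\partial_s\psi_s$ is nonincreasing in $s$, because $\psi_s$ is convex in $s$. Put
$$
\zeta=\psi_0-\psi_1=\int_0^1g_s\,ds\ge0,\qquad M=\int_\cS\zeta\,du,\qquad M_\partial=\int_{\partial\cS}\zeta\,d\mathcal H^{d-1}.
$$

\emph{Step 1: the graph.} Let $P_i$ be the set of $(u,s)\in\cS\times[0,1]$ at which the $i$th term is maximal. These convex sets have nonempty, disjoint interiors. With $z_i=(x_i,-\xi_i)$, the outer unit normal of $P_i$ along $P_i\cap P_j$ is $(z_j-z_i)/\|z_j-z_i\|$. Define
$$
\gamma_{ij}=\frac1{\|z_i-z_j\|}\int_{P_i\cap P_j}\rho\,d\mathcal H^d\quad(i\ne j),\qquad\gamma_{ii}=0,\qquad f_i=\nu_1(\{x_i\})-\nu_0(\{x_i\}).
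$$
Apply the divergence theorem on $P_i$ to $\rho(u)$ times each coordinate vector of $\R^{d+1}$. With $\mathbf n$ the outer unit normal of $\cS$, this gives
\begin{align}
\sum_j\gamma_{ij}(\xi_j-\xi_i)&=f_i,\label{flux}\\
\sum_j\gamma_{ij}(x_j-x_i)&=\int_{P_i}\nabla\rho-\int_{P_i\cap(\partial\cS\times[0,1])}\rho\,\mathbf n\,d\mathcal H^d.\label{drift}
\end{align}
By \eqref{flux}, for every $h\in\R^n$,
\begin{equation}\label{energy}
\sum_{i<j}\gamma_{ij}(\xi_i-\xi_j)(h_i-h_j)=-\sum_ih_if_i\le\eps\,(\max h-\min h).
\end{equation}
Put
$$
H_0=\sum_{i<j}\gamma_{ij}\|x_i-x_j\|^2,\qquad H=\sum_{i<j}\gamma_{ij}(\xi_i+\xi_j)\|x_i-x_j\|^2 .
$$
Since $H_0=-\sum_{i,j}\gamma_{ij}\langle x_i,x_j-x_i\rangle$, \eqref{drift} gives $H_0\le C$. For $H$, use the identity $\|x_j-x_i\|^2=\|x_j\|^2-\|x_i\|^2-2\langle x_i,x_j-x_i\rangle$. By \eqref{flux} and \eqref{drift},
\begin{equation}\label{H}
H=\sum_i\|x_i\|^2f_i-2\sum_i\xi_i\Big\langle x_i,\sum_j\gamma_{ij}(x_j-x_i)\Big\rangle\le\eps+C(M+M_\partial).
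\end{equation}

\emph{Step 2: the boundary term.} Let $U$ have law $\mu$. There is a vector $Y$ with law $\nu_1$ such that $\PP[Y\ne Q_0(U)]\le\eps$. The optimality of $Q_1$ gives $\E\langle U,Q_1(U)\rangle\ge\E\langle U,Y\rangle\ge\E\langle U,Q_0(U)\rangle-C\eps$. As $\nabla\zeta=Q_0-Q_1$, this means that
$$
C\eps\ge\int_\cS\langle u,\nabla\zeta\rangle\rho\,du=\int_{\partial\cS}\zeta\rho\,\langle u,\mathbf n\rangle\,d\mathcal H^{d-1}-\int_\cS\zeta\,{\rm div}(\rho u)\,du .
$$
On $\partial\cS$, the function $\rho\langle u,\mathbf n\rangle$ is bounded away from zero. Hence
\begin{equation}\label{bdry}
M_\partial\le C(M+\eps).
\end{equation}

\emph{Step 3: we show that $H+M+M_\partial\le C\eps$.} For $h\in\R^n$, let
$$
T(h)=\sum_{i<j}\gamma_{ij}|h_i-h_j|\,\|x_i-x_j\| .
$$
Fix $t>0$ and take $h_i=\min\{(\xi_i-t)_+,t\}$. Then $(h_i-h_j)^2\le(\xi_i-\xi_j)(h_i-h_j)$, and $h_i\ne h_j$ forces $\xi_i+\xi_j>t$. By the Cauchy--Schwarz inequality and \eqref{energy},
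$$
T(h)^2\le(\eps t)(H/t)=\eps H .
$$
The function $k_s=\min\{(g_s-t)_+,t\}$ equals $h_i$ on the $i$th cell at time $s$. Let $|Dk_s|$ be its total variation in the interior of $\cS$. Slicing the interfaces $P_i\cap P_j$ gives $\int_0^1|Dk_s|\,ds\le CT(h)$. Moreover, $k_s$ vanishes on $\{g_0=0\}$, which has $\mu$-measure at least $1/4$. The Sobolev--Poincar\'e inequality for functions of bounded variation on a convex body therefore gives $\|k_s\|_{L^p(\mu)}\le C|Dk_s|$, with $p=1+1/d$.

Put $m_s(t)=\mu(g_s\ge t)$ and $L=\eps+\sqrt{\eps H}$. Since $k_s=t$ on $\{g_s\ge2t\}$, we have shown, after replacing $t$ by $t/2$, that
$$
\int_0^1m_s(t)^{1/p}\,ds\le CL/t\qquad\text{for all }t>0 .
$$
Now $m_s(t)=\nu_s(\{x_i:\xi_i\ge t\})$ is nonincreasing in $s$. Hence $m_1(t)\le(CL/t)^p$ and $m_s(t)\le m_0(t)\le m_1(t)+\eps$. Consequently,
$$
\int_0^1m_s(t)\,ds\le(m_1(t)+\eps)^{1-1/p}\,\frac{CL}t\le C\Big(\frac Lt\Big)^p+C\eps^{1-1/p}\,\frac Lt\cdot
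$$
We integrate in $t$, using this bound for $L\le t\le\max_i\xi_i$ and the bound $1$ for $t<L$. As $L\ge\eps$,
$$
M\le C\int\zeta\,d\mu\le CL\big(1+\eps^{1-1/p}\log(e/\eps)\big)\le CL .
$$
With \eqref{H} and \eqref{bdry}, this gives $H\le C\eps+C\sqrt{\eps H}$. Thus $H\le C\eps$, and then $M+M_\partial\le C\eps$.

\emph{Step 4: conclusion.} For almost every $u$, the path $s\mapsto Q_s(u)$ is piecewise constant and jumps between $x_i$ and $x_j$ when $(u,s)$ crosses $P_i\cap P_j$. The projection of this interface on $\cS$ has $\mu$-measure $\gamma_{ij}|\xi_i-\xi_j|$. Hence $\int\|Q_1-Q_0\|\,d\mu\le T(\xi)$. For $h_i=\log(\xi_i+\eps)$, we have
$$
\frac{(\xi_i-\xi_j)^2}{\xi_i+\xi_j+\eps}\le(\xi_i-\xi_j)(h_i-h_j).
$$
The Cauchy--Schwarz inequality and \eqref{energy} now give
$$
T(\xi)^2\le\eps\log(1+C/\eps)\,(H+\eps H_0)\le C\eps^2\log(e/\eps),
$$
which is the first bound. For the second one, write
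$$
\int\|Q_1-Q_0\|^2\,d\mu=\sum_i\|x_i\|^2f_i+2\int_\cS\langle Q_0,\nabla\zeta\rangle\rho\,du .
$$
The sum is at most $\eps$. Integrate the last term by parts. Since $\zeta\ge0$ and ${\rm div}\,Q_0$ is a nonnegative measure, that term is at most $C(M+M_\partial)\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQuant}]
(i) We may assume that $\eps\le1/4$, as the bounds are otherwise trivial.

We first reduce to the case where $\tilde\nu$ is supported in the unit ball. Write $Q_{\tilde\nu}=\nabla\tilde\psi$, let $\tilde\psi^*$ be the convex conjugate, and put
$$
\hat\psi(u)=\sup_{\|x\|\le1}\{\langle u,x\rangle-\tilde\psi^*(x)\}.
$$
This convex function is at most $\tilde\psi$ and equals it on $A$. In particular it is finite, and it is $1$-Lipschitz. Thus $\nabla\hat\psi=Q_{\tilde\nu}$ a.e.\ on $A$. The measure $(\nabla\hat\psi)_\#\mu$ is supported in the unit ball and dominates the restriction of $\tilde\nu$ to that ball, hence dominates $\nu\wedge\tilde\nu$. So we may substitute it for $\tilde\nu$.

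Next, round both targets to the same fine finite subset of the ball, and mix both with the same small multiple of the uniform measure on this subset. These operations do not increase $\TV$. By Lemma~\ref{lemLim}, it suffices to treat two targets that charge the same atoms $x_1,\dots,x_n$.

Let $a,\tilde a$ be their intercepts. Add a constant to $\tilde a$ so that $\{x_i:\tilde a_i\le a_i\}$ and $\{x_i:\tilde a_i\ge a_i\}$ both have $\nu$-mass at least $1/2$. Put $a_i^*=\max(a_i,\tilde a_i)$, and let $\nu^*$ be the target with these intercepts. If $a_i^*=a_i$, then the $i$th cell for $a^*$ contains the $i$th cell for $a$, and similarly with $\tilde a$. Hence $\nu^*\ge\nu\wedge\tilde\nu$. So $\nu^*$ charges every atom and is within $\eps$ of both $\nu$ and $\tilde\nu$. Since $1/2-\eps\ge1/4$, Proposition~\ref{propOrdered} applies to $(a,\xi)=(a,a^*-a)$ and to $(\tilde a,a^*-\tilde a)$. The triangle inequality concludes.

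(ii) We use a monotonicity argument in the spirit of Avella-Medina and Gonz\'alez-Sanz (2024). Suppose that $Q_{\tilde\nu}(u)=\ell v$, with $\ell>0$ and $\|v\|=1$. For $u'\in A$, monotonicity of $Q_{\tilde\nu}$ gives
$$
\ell\,\langle u'-u,v\rangle\le\langle u'-u,Q_{\tilde\nu}(u')\rangle\le{\rm diam}(\cS).
$$
Thus the halfspace $\{u':\langle u'-u,v\rangle\ge0\}$ is covered by $A^c$ and a slab of width ${\rm diam}(\cS)/\ell$. It follows that $H\!D(u,\mu)\le\eps+C/\ell$. Therefore $\|Q_{\tilde\nu}\|\le C/b$ a.e.\ on the domain of integration, and $A^c$ contributes at most $C\eps/b$. Part (i) bounds the rest.
\end{proof}

\section{Proof of sharpness}\label{secSharp}

The first example uses the degeneration of OT towards a triangular map, as in Carlier, Galichon and Santambrogio (2010).

\begin{proof}[Proof of Proposition~\ref{propSharpRanks}]
Write $\mu=\mu_1^{\otimes d}$. For $\tau>0$, let the sample consist of the points
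$$
x_\sigma=(\tau\sigma_1,\tau^2\sigma_2,\dots,\tau^d\sigma_d),\qquad\sigma\in\{-1,1\}^d .
$$
The contamination replaces the label $(1,\dots,1)$ by $(-2,0,\dots,0)$.

For either sample, consider the joint law of $U\sim\mu$ and the label of its cell, and take a weak limit as $\tau\to0$. Let $(u,\sigma)$ and $(u',\sigma')$ be in the support of the limit. Suppose that the labels first differ in position $j$, with $\sigma_j>\sigma_j'$. Dividing the monotonicity inequality $\langle u-u',x_\sigma-x_{\sigma'}\rangle\ge0$ by $\tau^j$ and passing to the limit shows that $u_j\ge u_j'$.

By induction on $j$, the limiting cells are therefore boxes. Given the first $j-1$ entries of the label, the $j$th coordinate axis is cut into ordered intervals whose $\mu_1$-masses are the conditional probabilities of the $j$th entry. This determines the limit. The centroids converge as well, by uniform integrability.

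Fix $j\in\{2,\dots,d\}$ and consider the $2^{d-j}$ labels in $\{-1,1\}^d$ whose first negative entry is in position $j$. Their $j$th interval is a lower tail of $\mu_1$. Its mass is $1/2$ before contamination, and after contamination it is
$$
\frac{2^{d-j}}{2^{d-j+1}-1}>\frac12+2^{j-d-2}.
$$
The mean of the lower tail of mass $p$ is $m(p)=p^{-1}\int_0^pq_1$, where $q_1$ is the quantile function of $\mu_1$. In the uniform case, $m'=1/2$. In the Gaussian case, for $p\ge1/2$,
$$
m'(p)=p^{-2}\int_0^p(q_1(p)-q_1(t))\,dt\ge-\int_0^{1/2}q_1(t)\,dt=(2\pi)^{-1/2}>1/3 .
$$
So, for small $\tau$, each of these $2^{d-j}$ centroids moves by more than $2^{j-d}/12$ in its $j$th coordinate. Summing over $j$ gives $(d-1)/12$.
\end{proof}

In the second example, the displaced mass passes through $J^2$ generations of cells. At each generation, its image takes a step of size about $1/J$.

\begin{proof}[Proof of Proposition~\ref{propSharpQuant}]
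It suffices to treat $d=2$, since cells are cylinders when the atoms lie in a coordinate plane. In this proof, $c$ and $C$ are universal positive constants.

\emph{The diagram.} For integers $j,m$ with $j+m$ even, put
$$
\ell_{j,m}(u)=ju_1-\frac{j^2}2-2^{1-m}u_2-\frac{3m}2,\qquad x_{j,m}=\nabla\ell_{j,m}=(j,-2^{1-m}).
$$
Let $\Delta_{j,m}$ be the kite with vertices $(j,2^{m-1})$, $(j\pm1,2^m)$ and $(j,2^{m+1})$. These kites tile the halfplane $\{u_2>0\}$, and the neighbors of $(j,m)$ are the four indices $(j\pm1,m\pm1)$. We have
$$
\ell_{j,m}-\ell_{j\pm1,m+1}=2\mp(u_1-j)-2^{-m}u_2,\qquad
\ell_{j,m}-\ell_{j\pm1,m-1}=-1\mp(u_1-j)+2^{1-m}u_2 .
$$
Each difference vanishes on the common edge and is positive inside $\Delta_{j,m}$. The function equal to $\ell_{j,m}$ on each $\Delta_{j,m}$ is thus convex, and $\ell_{j,m}$ is maximal in the halfplane exactly on $\Delta_{j,m}$. For neighbors $i,i'$ at levels $m$ and $m+1$, the length of their common edge divided by $\|x_i-x_{i'}\|$ is
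$$
\gamma_{ii'}=\frac{\sqrt{1+4^m}}{\sqrt{1+4^{-m}}}=2^m .
$$

Fix an integer $J\ge3$ and put $k=J^2$. Keep only the indices with $|j|\le J$ and $0\le m\le k+1$. Let the reference measure be uniform on $\cS=[-2^{k+1},2^{k+1}]^2$, whose area is $|\cS|=4^{k+2}$. With $\beta(j)=(J-|j|)_+$, define
$$
\xi_{j,m}=2^{-m}\beta(j)\quad\text{if }1\le m\le k,\qquad\xi_{j,m}=0\quad\text{otherwise}.
$$
Let $Q_s=\nabla\max_i(\ell_i-s\xi_i)$, and let $\nu_s$ be the corresponding target. A point can leave the cell of $i$ only if $\xi_i>0$. For such an $i$, all four neighbors were kept, so its cell at $s=0$ is $\Delta_i\subset\cS$.

\emph{First-order expansion.} We claim that, for $sJ\le2^{-k}$, the area that moves from cell $i$ to cell $i'$ is
\begin{equation}\label{move}
s\,\gamma_{ii'}(\xi_i-\xi_{i'})_++O(C^ks^2),
\end{equation}
where $\gamma_{ii'}=0$ for non-neighbors. Let $\xi_i>0$. The affine function $e_{i'}=\ell_i-\ell_{i'}$ is nonnegative on $\Delta_i$, and its values at the vertices are integer multiples of $2^{-k}$.

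If such a function vanishes at no more than one vertex, then the part of $\Delta_i$ where it is at most $t$ lies in a copy of $\Delta_i$ scaled by $2^kt$. This part has area at most $C^kt^2$. The observation applies to $e_{i'}$ when $i'$ is not a neighbor, and to $e_{i'}+e_{i''}$ when $i',i''$ are distinct neighbors. There are at most $C^k$ indices, and $\max\xi\le J$. So, outside a subset of $\Delta_i$ of area $O(C^ks^2)$, at most one $i'\ne i$ satisfies $e_{i'}\le sJ$, and it is a neighbor. Apart from ties, such a point moves to $i'$ exactly when $e_{i'}<s(\xi_i-\xi_{i'})$. Finally, for a neighbor $i'$ and $0\le t\le2^{-k}$, the trapezoid $\Delta_i\cap\{e_{i'}<t\}$ has area $\gamma_{ii'}t+O(C^kt^2)$. This proves \eqref{move}.

\emph{The two distances.} By \eqref{move}, the area of cell $i$ changes by $sf_i+O(C^ks^2)$, where $f_i=\sum_{i'}\gamma_{ii'}(\xi_{i'}-\xi_i)$. For $2\le m\le k-1$, a direct computation gives
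$$
f_{j,m}=\tfrac32\big(\beta(j+1)+\beta(j-1)-2\beta(j)\big),
$$
so each such level contributes at most $6$ to $\sum_i|f_i|$. On the four remaining levels, $|f_i|\le4J$. Hence $\sum_i|f_i|\le CJ^2$.

On the other hand, take $1\le m\le k-1$ and $|j|\le J-2$. The edge from $i=(j,m)$ to $i'=(j+1,m+1)$ satisfies $\|x_i-x_{i'}\|\ge1$ and
$$
\gamma_{ii'}(\xi_i-\xi_{i'})=\beta(j)-\beta(j+1)/2\ge(\beta(j)-1)/2 .
$$
The sum of these quantities is at least $ckJ^2=cJ^4$.

Now divide the atoms by $2J$, which puts them in the unit ball, and rescale $\cS$ to $[0,1]^2$. For $s\le C_0^{-k}$, with $C_0$ a large universal constant, the error terms are absorbed and
$$
\TV(\nu_0,\nu_s)\le C_1J^2s/|\cS|,\qquad\int\|Q_s-Q_0\|\,d\mu\ge c\,J^3s/|\cS| .
$$
Given a small $\eps$, take $J=\lfloor c_1\sqrt{\log(1/\eps)}\rfloor$ and $s=\eps|\cS|/(C_1J^2)$. If $c_1$ is small enough, then $s\le C_0^{-k}$, and the result follows.
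\end{proof}

\section{Final comments and perspectives for future research}\label{secFinal}

The breakdown point and the influence function allow the contamination to be chosen against one given quantile. Against such an adversary, OT is fragile in high dimension. Our results show that the damage done by any one contamination is confined to a small mass. For ranks, the guarantee is as general as on the real line: it holds for all distributions, with a universal constant. Three questions remain open.

\begin{itemize}
\item[(i)] Theorem~\ref{thmRanks} requires a log-concave reference measure, and Theorem~\ref{thmQuant} a Lipschitz density. Neither covers the spherical uniform measure of Hallin et al.\ (2021) when $d\ge2$. We do not know whether \eqref{weak} holds for that measure.
\item[(ii)] In Proposition~\ref{propSharpRanks}, the dimension grows like $\log(1/\eps)$. We do not know whether the logarithm in \eqref{mean} is needed for a fixed dimension and a compactly supported reference measure.
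\item[(iii)] The constant in Theorem~\ref{thmQuant} depends on $\mu$, hence on $d$. Its optimal growth with $d$ is unknown, as is the sharp rate for the Gaussian reference measure.
\end{itemize}

\appendix
\section{Auxiliary results}

\begin{lem}\label{lemReg}
Let $B$ and $K$ be bounded open convex sets. Let $\nu$ and $\mu$ have positive Lipschitz densities $f$ on $\bar B$ and $\rho$ on $\bar K$. Then $R_\nu=\nabla\varphi$, where $\varphi\in C^2(B)$ has a positive definite Hessian. Moreover, $R_\nu$ is a bijection from $B$ onto $K$, and $f=\rho(R_\nu)\det\nabla^2\varphi$ on $B$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lemReg}]
We use the interior regularity theorem of Caffarelli (1992); see Villani (2003, Theorem~4.14). It states that the Brenier potential between H\"older densities that are bounded away from zero and infinity on bounded open sets is $C^2$ in the source domain, provided that the image domain is convex. Here it applies in both directions, so $R_\nu$ and $Q_\nu$ are $C^1$. Their Jacobian equations hold almost everywhere, hence everywhere. Both maps thus have invertible derivatives and are open, so they take their values in $K$ and in $B$, respectively. They are inverse to each other almost everywhere, hence everywhere.
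\end{proof}

\begin{lem}\label{lemLim}
Let $\mu$ be absolutely continuous. Let $(U_k,X_k)$ have cyclically monotone supports and converge in law to $(U,X)$, where $U\sim\mu$ and $X\sim\nu$. Then $X=Q_\nu(U)$ almost surely. If $\nu_k\to\nu$ weakly, with all measures supported in the unit ball, then $Q_{\nu_k}\to Q_\nu$ in $L^2(\mu)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lemLim}]
Each point in the support of $(U,X)$ is a limit of points in the supports of $(U_k,X_k)$, so this support is cyclically monotone. By Rockafellar's theorem, it lies in the subdifferential of a convex function, which is differentiable $\mu$-a.e. The uniqueness theorem of McCann (1995) gives the first claim.

For the second claim, the first one shows that $(U,Q_{\nu_k}(U))$ converges in law to $(U,Q_\nu(U))$. Approximating $Q_\nu$ in $L^2(\mu)$ by bounded continuous maps, we get $\int\langle Q_{\nu_k},Q_\nu\rangle\,d\mu\to\int\|Q_\nu\|^2\,d\mu$. The $L^2(\mu)$ norms of $Q_{\nu_k}$ also converge to that of $Q_\nu$, and the claim follows.
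\end{proof}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Ambrosio, L., Gigli, N. and Savar\'e, G. (2008). \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser.

Aurenhammer, F., Hoffmann, F. and Aronov, B. (1998). Minkowski-type theorems and least-squares clustering. \emph{Algorithmica} 20, 61--76.

Avella-Medina, M. and Gonz\'alez-Sanz, A. (2024). On the breakdown point of transport-based quantiles. arXiv:2410.16554.

Bansil, M. and Kitagawa, J. (2022). Quantitative stability in the geometry of semi-discrete optimal transport. \emph{Int. Math. Res. Not.} 2022, 7354--7389.

Boccardo, L. and Gallou\"et, T. (1989). Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87, 149--169.

Brenier, Y. (1991). Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44, 375--417.

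Caffarelli, L. A. (1992). The regularity of mappings with a convex potential. \emph{J. Amer. Math. Soc.} 5, 99--104.

Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214, 547--563.

Carlier, G., Galichon, A. and Santambrogio, F. (2010). From Knothe's transport to Brenier's map and a continuation method for optimal transport. \emph{SIAM J. Math. Anal.} 41, 2554--2576.

Chernozhukov, V., Galichon, A., Hallin, M. and Henry, M. (2017). Monge--Kantorovich depth, quantiles, ranks and signs. \emph{Ann. Statist.} 45, 223--256.

Darvas, T., Di Nezza, E. and Lu, C. H. (2021). The metric geometry of singularity types. \emph{J. Reine Angew. Math.} 771, 137--170.

Deb, N. and Sen, B. (2023). Multivariate rank-based distribution-free nonparametric testing using measure transportation. \emph{J. Amer. Statist. Assoc.} 118, 192--207.

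Delalande, A. and M\'erigot, Q. (2023). Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.} 172, 3321--3357.

Ghosal, P. and Sen, B. (2022). Multivariate ranks and quantiles using optimal transport: Consistency, rates and nonparametric testing. \emph{Ann. Statist.} 50, 1012--1037.

Gilbarg, D. and Trudinger, N. S. (2001). \emph{Elliptic Partial Differential Equations of Second Order}. Springer.

Gonz\'alez-Sanz, A. and Avella Medina, M. (2026). Breakdown properties of optimal transport maps: general transportation costs. arXiv:2603.16005.

Gonz\'alez-Sanz, A., Sheng, S., Wu, B. and Avella Medina, M. (2026). The influence function of transport-based quantiles. arXiv:2607.19080.

Hallin, M., del Barrio, E., Cuesta-Albertos, J. and Matr\'an, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: A measure transportation approach. \emph{Ann. Statist.} 49, 1139--1165.

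Kitagawa, J., M\'erigot, Q. and Thibert, B. (2019). Convergence of a Newton algorithm for semi-discrete optimal transport. \emph{J. Eur. Math. Soc.} 21, 2603--2651.

Kolesnikov, A. V. (2004). Convexity inequalities and optimal transport of infinite-dimensional measures. \emph{J. Math. Pures Appl.} 83, 1373--1404. See also Section~4 of arXiv:1007.1103.

Letrouit, C. and Manole, T. (2026). Sharp stability of Brenier potentials and its link to Poincar\'e inequalities. arXiv:2610.37659.

McCann, R. J. (1995). Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80, 309--323.

M\'erigot, Q. (2026). Sharp stability of Brenier maps via quantitative regularity of potentials. Preprint.

OpenAI (2026). Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math.

Ouyang, Y., Spector, D. and Stockdale, C. B. (2026). A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068.

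Paindaveine, D. and Passeggeri, R. (2024). On the robustness of semi-discrete optimal transport. arXiv:2410.19596.

Ronchetti, E. (2023). Robustness aspects of optimal transport. In \emph{Research Papers in Statistical Inference for Time Series and Related Models}. Springer.

Villani, C. (2003). \emph{Topics in Optimal Transportation}. American Mathematical Society.

\endgroup
\end{document}
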